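\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thmm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defnn}[subsection]{Definition}
\newtheorem{remm}[subsection]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
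\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\begin{abstract}
Cluckers and Lipshitz extend a strictly convergent pre-Weierstrass system $\cA$, by henselian power series, to a separated pre-Weierstrass system $\cA^H$. Their quantifier elimination needs two further hypotheses: that $\cA$ is good, and that $\cA^H$ has the strong noetherian property. We show that together these are equivalent to a single condition on $\cA$, namely that each series lies in the ideal generated by its coefficients with respect to the last variable. The condition holds for every system over a valuation ring of any rank (with its maximal ideal), and for every system over a noetherian ring of dimension one. Analytic structures on henselian fields extend from $\cA$ to $\cA^H$ with no hypothesis at all. Quantifier elimination, however, can fail: we construct a pre-Weierstrass system over $\ZZ_p[[t]]$ which is not good, and an algebraically closed field on which it defines a nonstandard initial segment of the integers.
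\end{abstract}

\subjclass[2020]{Primary 32P05, 03C10, 03C60; Secondary 13J15, 32B05}
\keywords{Henselian valued fields, analytic structure, Weierstrass systems, separated power series, quantifier elimination}

\title{A criterion for strictly convergent Weierstrass systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We determine when the henselian extension of a strictly convergent pre-Weierstrass system, constructed by Cluckers and Lipshitz in \cite{CL2}, is a separated Weierstrass system. This is always the case over a valuation ring, and it is not always the case over $\ZZ_p[[t]]$.

Some notation is needed to describe the problem; the full definitions are in Section \ref{defs}. Let $A$ be a ring and $I$ a proper ideal. A strictly convergent pre-Weierstrass system $\cA=\{A_m\}$ consists of rings $A_m\subset A[[\xi_1,\dots,\xi_m]]$ which reduce to polynomial rings modulo $I$, and which satisfy Weierstrass preparation and a weak noetherian property. An analytic $\cA$-structure on a valued field interprets these series as functions on the valuation ring. Let $\cL_\cA$ be the language of valued fields, with the field inverse, together with symbols for these functions.

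Already for Tate algebras, algebraically closed valued fields do not eliminate quantifiers in $\cL_\cA$ \cite[Theorem 4.3]{CL2}. Cluckers and Lipshitz therefore adjoin the solutions of henselian systems of equations. Their main theorem \cite[Theorem 3.3.1]{CL2} says that the resulting system $\cA^H$ is a separated \emph{pre}-Weierstrass system. To use it they need two more hypotheses. The first, that $\cA$ is \emph{good}, serves to interpret the new series as functions. The second is the strong noetherian property of $\cA^H$, on which the theory of \cite{CL1} rests. They verify both for Tate algebras over a complete rank one valued field and over a complete noetherian ring, by comparison with a separated system known beforehand, and they indicate some further examples. In general the two hypotheses are taken as the definition of a \emph{strictly convergent Weierstrass system}.

We prove in Theorem \ref{main} that a pre-Weierstrass system is a Weierstrass system if and only if it satisfies the following condition, which does not mention henselian functions.
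\begin{itemize}
\item[(N)] For all $m$, every $f=\sum_j f_j(\xi_1,\dots,\xi_m)\,\xi_{m+1}^j$ in $A_{m+1}$ lies in the ideal of $A_{m+1}$ generated by the $f_j$.
\end{itemize}
Necessity is formal, and the work lies in sufficiency. The proof also shows that goodness follows from the strong noetherian property, and that the forms (vii) and (vii)$'$ of that property are equivalent; whether they differ is left open in \cite[Section A.2]{CL2}. Moreover, goodness is not needed to interpret the new series. For every pre-Weierstrass system, each analytic $\cA$-structure on a henselian field extends uniquely to $\cA^H$ (Theorem \ref{ext}).

Condition (N) is easy to check. It holds for \emph{every} pre-Weierstrass system over a valuation ring with its maximal ideal, with no assumption on the rank, on completeness, or on convergence of the series (Theorem \ref{val}). It holds whenever the $A_m$ are noetherian, and this is automatic when $A$ is noetherian of dimension at most one (Theorem \ref{noeth}). These results contain Theorems 3.4.1 and 3.5.1 of \cite{CL2}. Condition (N) also holds for Tate algebras over strongly noetherian Tate rings (Theorem \ref{tate}). In all these cases one obtains the quantifier elimination theorems of \cite{CL2}.

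One would like to drop (N) altogether. Theorem \ref{cex} shows that this is impossible, already over the two-dimensional complete regular local ring $\ZZ_p[[t]]$. There goodness, model completeness and quantifier elimination with henselian functions can all fail.

Analytic quantifier elimination for valued fields begins with Denef and van den Dries \cite{DD}. Separated power series were introduced by Lipshitz \cite{Li}, and Lipshitz and Robinson \cite{LR} first adjoined existentially definable functions to the Tate algebras to eliminate quantifiers. General coefficient rings appear in \cite{CLR} and \cite{CL1}, and more recently in the work of Bhardwaj and van den Dries \cite{BD}, whose main results concern complete noetherian $A$. Ducros \cite{Du} describes images of analytic morphisms geometrically, with quasi-\'etale maps in the role of henselian systems. Condition (N) says that $A_{m+1}$ is a content module over $A_m$, in the sense of Ohm and Rush \cite{OR}. Its use here is close in spirit to the theorem of Raynaud and Gruson \cite{RG} that smooth algebras with geometrically integral fibres are projective.

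We start with a lemma on relative curves. It will let us write a henselian series as a finite combination of series with one henselian variable fewer.

\section{Finite neighbourhoods of a section}\label{curves}

The proof of the following lemma adapts the Weierstrass gap argument, and resembles the contraction of components of a curve in \cite[Section 6.7]{BLR}. For a related finiteness statement, see Moret-Bailly's preparation theorem \cite{MB}.

\begin{lemm}\label{curve}
Let $R$ be a ring, $\fj\subset R$ an ideal (possibly $R$), and $E$ an \'etale $R[\zeta]$-algebra with $E/\zeta E=R$ and $E/\fj E=(R/\fj)[\zeta]$. There are an affine open subscheme $\Spec B\subset\Spec E$ containing $V(\zeta)\cup V(\fj)$, an element $w\in B$ and an integer $d\geq1$ such that $wB=\zeta^dB$ and $B$ is finite projective over the polynomial ring $R[\omega]$, via $\omega\mapsto w$.
\end{lemm}

\begin{proof}
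The data descend to a finitely generated subring of $R$, and the conclusion is preserved by base change. So assume that $R$ is noetherian. By Zariski's main theorem, $X=\Spec E$ is open in a scheme $\oX$ with a finite morphism $\pi:\oX\to\bP^1_R$ extending $\zeta$. The subscheme $S=V(\zeta)\subset X$ is a section, so it is closed in $\oX$, and it is an effective Cartier divisor. Put $\cF_d=\cO_{\oX}(dS)$. Since $\oX$ is proper over $R$ and is a union of two affine open sets, $H^1$ is right exact on coherent sheaves and takes finitely generated values.

\emph{Step 1. For large $d$ there is a section $x$ which generates $\cF_d$ along $S$, is equal to $\zeta^{-d}$ on $X\cap V(\fj)$, and vanishes at all points of $V(\fj)\setminus X$.}

The maps $H^1(\cF_{d-1})\to H^1(\cF_d)$ and $H^1(\fj\cF_{d-1})\to H^1(\fj\cF_d)$ are surjective, because the quotient sheaves are supported on the affine scheme $S$. Hence they are bijective for large $d$. Call the limits $M$ and $N$. In particular, for large $d$,
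\begin{equation}\label{lead}
H^0(\cF_d)\to H^0(\cF_d/\cF_{d-1})=R\,\zeta^{-d}\quad\text{is surjective.}
\end{equation}
The kernel $N'$ of $N\to M$ is a quotient of $H^0(\cF_d/\fj\cF_d)$, so $\fj N'=0$. By the Artin--Rees lemma, $N'\cap\fj^kN=0$ for some $k$, which does not depend on $d$.

Work for a moment modulo $\fj^{k+1}$. Then $X\to\bA^1$ is an isomorphism, since it is \'etale and is an isomorphism modulo a nilpotent ideal. So $X$ is open and closed in $\pi^{-1}(\bA^1)$; let $e$ be its idempotent. For large $d$ the function $\zeta^{-d}e$ extends to the affine scheme $\pi^{-1}(\bP^1\setminus 0)$, with an extension divisible by $\zeta^{-1}$. We obtain a global section of $\cF_d/\fj^{k+1}\cF_d$. The obstruction to lifting its reduction modulo $\fj$ to $H^0(\cF_d)$ lies in $N'$. It also lies in the image of $H^1(\fj^{k+1}\cF_d)\to N$, which is $\fj^kN$ by right exactness. So it vanishes, and there is a lift $x$. The leading coefficient of $x$ along $S$ is $1$ modulo $\fj$. By \eqref{lead} we can make it equal to $1$ by adding an element of $\fj H^0(\cF_d)$.

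\emph{Step 2. Construction of $w$.} The sections $x$ and $1$ of $\cF_d$ define a morphism $\varphi:\oX\to\bP^1_R$ with $\varphi^{-1}(\infty)=dS$. It is quasi-finite at the points of $S$ and of $X\cap V(\fj)$. Let $Z$ be the reduced closed subscheme consisting of the points which are outside $X$ or at which $\varphi$ is not quasi-finite. Then $Z$ misses $S$, and $x$ vanishes at all points of $Z\cap V(\fj)$. As $Z$ is proper over $R$, the ring $R'=R[x|_Z]$ is finite over $R$ and $Z\to\Spec R'$ is surjective. So some power of $x|_Z$ lies in $\fj R'$. By Cayley--Hamilton there is a monic polynomial $U$ over $R$, of degree $s\geq1$, with $U(x)|_Z=0$ and with its non-leading coefficients in $\fj$.

Consider $w=1/U(x):\oX\to\bP^1_R$, and let $X'=w^{-1}(\bA^1_R)$. This open set misses $Z$. It contains $S$, and it contains $X\cap V(\fj)$, where $w=\zeta^{ds}$. The morphism $X'\to\bA^1_R$ is proper and quasi-finite, hence finite, so $X'=\Spec B$. It is flat by the fibrewise criterion, since $X'$ is a smooth curve over $R$. Finally $w^{-1}(0)=dsS$, that is, $wB=\zeta^{ds}B$.
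\end{proof}

\section{Pre-Weierstrass systems and their henselian extensions}

\subsection{Definitions}\label{defs}
We recall the notions of \cite{CL2}, whose numbering we quote from the arXiv version. Reduction of coefficients modulo $I$ is written $f\mapsto\widetilde f$. A series is \emph{regular} in $\xi_m$ of degree $d$ if $\widetilde f$ is a monic polynomial in $\xi_m$ of degree $d$.

\begin{defn}\label{pre}
A \emph{strictly convergent pre-Weierstrass system} over $(A,I)$ is a family of $A$-subalgebras $A_m\subset A[[\xi_1,\dots,\xi_m]]$, with $A_0=A$, such that:
\begin{itemize}
\item[(a)] $A_m$ is stable under permutation of the variables, $A_m[\xi_{m+1}]\subset A_{m+1}\subset A_m[[\xi_{m+1}]]$, and $\widetilde A_m=\widetilde A[\xi]$;
\item[(b)] a series regular in $\xi_m$ of degree $d$ is uniquely the product of a unit of $A_m$ and a monic polynomial of degree $d$ in $A_{m-1}[\xi_m]$;
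\item[(c)] each $f=\sum a_\mu\xi^\mu\in A_m$ can be written as $\sum_{\mu\in J}a_\mu\xi^\mu(1+g_\mu)$, with $J$ finite, $g_\mu\in A_m$ and $\widetilde g_\mu=0$;
\item[(d)] no nonzero element of $A$ vanishes in all analytic $\cA$-structures.
\end{itemize}
\end{defn}

Here an \emph{analytic $\cA$-structure} on a valued field $L$ is a family of ring homomorphisms from the $A_m$ to the rings of functions $(L^\circ)^m\to L^\circ$. They must send $I$ into the maximal ideal $L^{\circ\circ}$ and $\xi_i$ to the $i$-th coordinate, and are understood to respect inclusions and permutations of variables.

Weierstrass division holds in the $A_m$ \cite[Section 2]{CL2}, so the system is closed under composition. By (c), the kernel of $f\mapsto\widetilde f$ is $IA_m$. The following reformulation of (c) will be useful in examples.

\begin{lem}\label{content}
Assume {\rm(a)} and Weierstrass division. If every $f\in\bigcup A_m$ lies in the ideal generated by its coefficients $a_\mu\in A$, then {\rm(c)} holds.
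\end{lem}

\begin{proof}
Use induction on $m$. Write $f=\sum_{\mu\in J_0}a_\mu q_\mu$ with $J_0$ finite, and let $D$ exceed all entries of the $\mu\in J_0$ and the degrees of the $\widetilde q_\mu$. Partition $\NN^m$ into the products whose factors are either $[D,\infty)$ or singletons in $[0,D)$. The corresponding parts of $f$ and of the $q_\mu$ lie in $A_m$, by division by powers of the variables. The part of $f$ supported on $[D,\infty)^m$ has the form $\sum_{J_0}a_\mu\xi^\mu g_\mu$ with $\widetilde g_\mu=0$. Every other part is a monomial times a series in fewer variables, to which induction applies, and each $a_\mu\xi^\mu$ with $\mu\in J_0$ is one of these parts. Adding up gives (c).
\end{proof}

Let $\rho=(\rho_1,\dots,\rho_n)$ be variables of the second kind, intended to range over $L^{\circ\circ}$. A \emph{henselian system} $\Sigma$ for $\eta=(\eta_1,\dots,\eta_M)$ and $\lambda=(\lambda_1,\dots,\lambda_N)$ consists of equations
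$$
\eta_i=b_{0,i}(\xi,\rho)+b_{1,i}(\xi,\rho,\eta,\lambda),\qquad \lambda_j=c_{0,j}(\xi,\rho)+c_{1,j}(\xi,\rho,\eta,\lambda).
$$
Here $b_{0,i}\in A[\xi,\rho]$ and $c_{0,j}\in(\rho)A[\xi,\rho]$, while $b_{1,i}$ and $c_{1,j}$ lie in the ideals $(I,\rho,\lambda)$ and $(I,\rho,\lambda^2)$ of $A_{m+n+M+N}$, with $\lambda^2=\{\lambda_i\lambda_j\}$. The equations generate an ideal $I_\Sigma$. They have a unique solution $h_\Sigma$ in $A_m[[\rho]]$ with $\lambda\equiv0$ modulo $(I,\rho)$. The series $g(\xi,\rho,h_\Sigma)$, for all $\Sigma$ and all $g\in A_{m+n+M+N}$, form the ring $A^H_{m,n}$, and $\cA^H=\{A^H_{m,n}\}$. The system $\cA$ is \emph{good} if $g(\xi,\rho,h_\Sigma)=0$ always implies $ug\in I_\Sigma$ for some $u\in1+(I,\rho,\lambda)$.

The \emph{rings of fractions} of $\cA^H$ are obtained from $A$ by repeatedly passing from a ring $C$, with its power series rings $C_{m,n}$, to one of
$$
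C/dC,\qquad C\langle c/d\rangle=C_{1,0}/(d\xi_1-c),\qquad C_{0,1}/(d\rho_1-c)\qquad(c,d\in C),
$$
provided that the ideal generated by $I$ and the $\rho$-variables used remains proper. The system $\cA^H$ is a \emph{separated Weierstrass system} if the analogue of (c) holds in $C_{m,n}$ for every ring of fractions $C$. This is condition (vii) of \cite[Section A.1]{CL2}. By \cite[Lemma A.2.2]{CL2} it follows from:
\begin{itemize}
\item[(vii)$'$] If $f\in A^H_{m,n}$ is expanded as $\sum_\mu f_\mu\zeta^\mu$ in a subset $\zeta$ of its variables, then $f=\sum_{\mu\in J}f_\mu\zeta^\mu(1+g_\mu)$, with $J$ finite and with $g_\mu\in A^H_{m,n}$ vanishing modulo $I$ and $\rho$.
\end{itemize}
Finally, $\cA$ is a \emph{strictly convergent Weierstrass system} if it is good and $\cA^H$ is a separated Weierstrass system.

\subsection{The henselian extension as a free object}
In this subsection $\cA$ is an arbitrary pre-Weierstrass system. We prove the following theorem, which is \cite[Lemma 3.3.6]{CL2} without the hypothesis of goodness.

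\begin{thm}\label{ext}
Every analytic $\cA$-structure on a henselian valued field extends uniquely to a separated analytic $\cA^H$-structure. The function attached to $g(\xi,\rho,h_\Sigma)$ is the composition of $g$ with the solution of $\Sigma$ in the field.
\end{thm}

It is convenient to interpret $\cA$ in arbitrary rings, as is done for complete $A$ in \cite{BD}. An \emph{$\cA$-ring} is a ring $C$ with homomorphisms from the $A_m$ to the rings of functions $C^m\to C$, which send $\xi_i$ to the $i$-th coordinate and respect inclusions and permutations of variables. By Weierstrass division they respect composition, and $g(c)-g(c')$ lies in the ideal generated by the $c_i-c_i'$. Thus a quotient of an $\cA$-ring by any ideal is an $\cA$-ring, and $A_m$ is the free $\cA$-ring on $\xi_1,\dots,\xi_m$. For a finite tuple of variables $\zeta$, Taylor's formula gives the unique structure of $\cA$-ring on $C[[\zeta]]$ that extends the one on $C$.

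For an $A$-algebra $P=A[X]/\fa$, let $P^{\rm an}$ be the quotient by $\fa$ of the free $\cA$-ring on the set $X$. Morphisms from $P^{\rm an}$ to an $\cA$-ring $C$ correspond to homomorphisms of $A$-algebras $P\to C$, and $P^{\rm an}/IP^{\rm an}=P/IP$.

We use the standard facts on henselian pairs from \cite{SP}. An \emph{\'etale neighbourhood} of an ideal $\fn$ of a ring $Q$ is an \'etale $Q$-algebra $E$ with $E/\fn E=Q/\fn$. It has a unique $Q$-algebra map to any $Q$-algebra which is henselian along $\fn$. The henselization is the filtered colimit of the \'etale neighbourhoods. Every \'etale algebra can be presented by $k$ equations in $k$ unknowns with invertible Jacobian.

The argument for the next lemma is that of \cite[Lemma 3.2.3 and Proposition 3.2.7]{CL2}.

\begin{lem}\label{hensel}
Let $C$ be an $\cA$-ring, and let $\fc\supset IC$ be an ideal such that $C/IC$ is henselian along $\fc/IC$. Let $G(y)=g(c,y)$, with $g\in(A_{s+k})^k$ and $c\in C^s$. Suppose that, modulo $\fc$, the point $\bar y\in C^k$ is a zero of $G$ with invertible Jacobian. Then $G$ has a unique zero congruent to $\bar y$ modulo $\fc$. In particular, $C$ is henselian along $\fc$.
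\end{lem}

\begin{proof}
For $a_i\in I$ the series $1+\sum a_i\xi_i$ is a unit. So $IC$, and hence $\fc$, lies in the Jacobson radical. Uniqueness follows, because $G(y)-G(y')$ is the product of $y-y'$ with a matrix congruent to the Jacobian matrix.

Modulo $IC$ the equations are polynomial, so we may assume that $G(\bar y)\in(IC)^k$. After a translation and multiplication by the inverse of the Jacobian matrix,
$$
G(y)=\sum_\alpha a_\alpha e_\alpha+y+\sum_{i,j}y_iy_jG_{ij}(y),\qquad a_\alpha\in I,\ e_\alpha\in C^k.
$$
Put $y=\sum a_\alpha U_\alpha$. It suffices to solve the equations
$$
U_\alpha+e_\alpha+\sum_{i,j,\beta}a_\beta U_{\alpha i}U_{\beta j}G_{ij}(y)=0.
$$
Regard all parameters from $C$ as variables. The equations then reduce to $U_\alpha+e_\alpha=0$ modulo $I$, and can be solved one unknown at a time by Weierstrass preparation in degree one.
\end{proof}

\begin{defn}
Let $P$ be the henselization of $A[\xi_1,\dots,\xi_m,\rho_1,\dots,\rho_n]$ along $(\rho)$, and put $H_{m,n}=P^{\rm an}$.
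\end{defn}

By Lemma \ref{hensel}, $H_{m,n}$ is henselian along $(I,\rho)$, and its quotient by this ideal is $\widetilde A[\xi]$. Also $H_{m,0}=A_m$. The ring $H_{m,n}$ has the following universal property. If $C$ is an $\cA$-ring, $a\in C^m$, $b\in C^n$, and $C$ is henselian along $(b)$, then a unique morphism $H_{m,n}\to C$ sends $(\xi,\rho)$ to $(a,b)$. In particular there is a morphism
$$
\theta:H_{m,n}\to A_m[[\rho]]\subset A[[\xi,\rho]].
$$

Modulo $(I,\rho)$, a henselian system $\Sigma$ has the solution $(b_0,0)$, at which its Jacobian matrix is unipotent. By Lemma \ref{hensel} it has a unique solution $k_\Sigma$ in $H_{m,n}$ with $\lambda\equiv 0$, and $\theta(k_\Sigma)=h_\Sigma$. Conversely, consider an \'etale neighbourhood $A[\xi,\rho,\lambda]/(G_1,\dots,G_N)$ of $(\rho)$, with $N$ unknowns $\lambda_j$. After translating $\lambda$ and multiplying $G$ by a matrix in $GL_N(A[\xi])$, we have $G_j\equiv\lambda_j$ modulo $(\rho,\lambda^2)$, so that $G$ is a henselian system. Hence every element of $H_{m,n}$ has the form $g(\xi,\rho,k_\Sigma)$, and
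$$
\theta(H_{m,n})=A^H_{m,n}.
$$

Now put $R=H_{m,n}$, and let $H'$ be either $H_{m+1,n}$ or $H_{m,n+1}$, with new variable $\zeta$. The universal property gives $H'/\zeta H'=R$ and a morphism
$$
\tau:H'\to R[[\zeta]],\qquad f\mapsto\sum_jf_j\zeta^j.
$$
It also gives $\theta(f)=\sum\theta(f_j)\zeta^j$. We call the $f_j$ the \emph{coefficients} of $f$. Let $R\langle\omega\rangle\subset H_{m+1,n}$ be the subring of all $g(r,\omega)$ with $g\in A_{s+1}$ and $r\in R^s$ for some $s$, where $\omega=\xi_{m+1}$. For $w\in H'$ we write $F\mapsto F(w)$ for the morphism $H_{m+1,n}\to H'$ over $R$ that sends $\omega$ to $w$.

\begin{prop}\label{pres}
Every $f\in H'$ can be written as
$$
f=\sum_{i=1}^k b_iF_i(w),\qquad b_i,w\in H',\quad F_i\in R\langle\omega\rangle,
$$
in such a way that all coefficients of the $F_i$ lie in the ideal of $R$ generated by the coefficients of $f$.
\end{prop}

\begin{proof}
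If $\zeta$ is of the first kind, put $\fj=(\rho)R$ and $\fn=(\rho)R[\zeta]$. If it is of the second kind, put $\fj=R$ and $\fn=(\rho,\zeta)R[\zeta]$. By the definition of $H'$ we have $f=g(y_1,\dots,y_l)$, where $g\in A_l$ and the $y_i$ come from an \'etale neighbourhood $E$ of $\fn$ over $R[\zeta]$.

The ring $E/\zeta E$ is an \'etale neighbourhood of $(\rho)$ over $R$. Since $R$ is henselian along $(\rho)$, it splits as $R\times R''$ with $R''=(\rho)R''$. Inverting an element of $1+(\rho)E$ which lifts $(1,0)$, we arrange that $E/\zeta E=R$. Now apply Lemma \ref{curve}. The resulting ring $B$ is again an \'etale neighbourhood of $\fn$, so $E\to H'$ factors through $B$. We use the same letters for elements of $B$ and for their images in $H'$. The composite $B\to H'\to R[[\zeta]]$ induces the identifications $B/w^\nu B=R[\zeta]/(\zeta^{d\nu})$ for all $\nu$.

Each $y_i$ is a zero of a monic polynomial over $R[w]$. Divide $g$ successively by monic polynomials of the same degrees whose coefficients are new variables, and then specialize these variables. This gives a finite sum
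$$
f=\sum_\mu G_\mu(w)\beta_\mu,\qquad G_\mu\in R\langle\omega\rangle,\quad\beta_\mu\in B.
$$
Since $B$ is finite projective, there are $b_i\in B$ and $R[\omega]$-linear maps $\ell_i:B\to R[\omega]$ with $\beta=\sum_i\ell_i(\beta)\cdot b_i$ for all $\beta\in B$. Put $F_i=\sum_\mu G_\mu\ell_i(\beta_\mu)$. Then $f=\sum b_iF_i(w)$.

For each $\nu$, the map $\ell_i$ induces an $R$-linear map $R[\zeta]/(\zeta^{d\nu})\to R[\omega]/(\omega^\nu)$. By Taylor's formula, $\tau(G_\mu(w))$ is obtained by substituting $\tau(w)$ in the power series $\tau(G_\mu)$. Hence the induced map sends the class of $\tau(f)$ to the class of $\tau(F_i)$. So every coefficient of $F_i$ is an $R$-linear combination of coefficients of $f$.
\end{proof}

\begin{cor}\label{inj}
The map $\theta:H_{m,n}\to A^H_{m,n}$ is an isomorphism.
\end{cor}

\begin{proof}
We prove injectivity by induction on $n$, for all $m$ at once. The case $n=0$ is clear. Let $f\in H_{m,n+1}$ with $\theta(f)=0$. By induction the coefficients of $f$ vanish. So the coefficients of the $F_i$ in Proposition \ref{pres} vanish, and $\theta(F_i)=0$. As $F_i\in H_{m+1,n}$, induction gives $F_i=0$. Hence $f=0$.
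\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $L$ be the field. Each point of $(L^\circ)^m\times(L^{\circ\circ})^n$ determines a unique morphism $A^H_{m,n}=H_{m,n}\to L^\circ$, and this morphism sends $k_\Sigma$ to the solution of $\Sigma$ at that point. These morphisms define the required structure. In any other extension, evaluation at a point respects composition with the series of $\cA$, by Weierstrass division in $\cA^H$. It is therefore the same morphism.
\end{proof}

From now on we identify $H_{m,n}$ with $A^H_{m,n}$.

\subsection{The criterion}
Our main result is the following.

\begin{thm}\label{main}
For a strictly convergent pre-Weierstrass system $\cA$, the following are equivalent:
\begin{itemize}
\item[(1)] $\cA$ is a strictly convergent Weierstrass system;
\item[(2)] $\cA^H$ is a separated Weierstrass system;
\item[(3)] $\cA^H$ satisfies {\rm(vii)$'$};
\item[(4)] $\cA$ satisfies {\rm(N)}.
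\end{itemize}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(2) were recalled above. Taking $c=d=0$ repeatedly shows that $C=A_m$ is a ring of fractions, with $C_{1,0}=A_{m+1}$. So (2) implies (4). Propositions \ref{snp} and \ref{good} below show that (4) implies both (3) and goodness, and hence (1).
\end{proof}

\begin{rem}
Nothing changes if one allows only $d\neq0$ in the definition of rings of fractions. If $A$ is a field, then $A_m=A[\xi]$ and (N) is trivial. Otherwise take a nonzero non-unit $a\in A$. The class $d$ of $\xi_{m+1}$ in $C=A_m\langle0/a\rangle$ is nonzero, and $C\langle0/d\rangle/(d)$ is $A_{m+1}$.
\end{rem}

\begin{prop}\label{snp}
Condition {\rm(N)} implies {\rm(vii)$'$}.
\end{prop}

\begin{proof}
It is enough to expand in one variable $\zeta$, since the general case follows by expanding the coefficients in the next variable, and so on. Let $f\in H'$, and let $\fc\subset R$ be the ideal generated by its coefficients. Write each $F_i$ of Proposition \ref{pres} as $g(r,\omega)$, with $g=\sum g_j\omega^j\in A_{s+1}$. The coefficients of $F_i$ are the $g_j(r)$, so these lie in $\fc$. By (N) for $g$, we get $F_i(w)\in\fc H'$. Thus
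$$
f=\sum_{j\leq d}f_jq_j
$$
for some $d$ and some $q_j\in H'$.

Since $H'=R+\zeta H'\subset R[[\zeta]]$, each $q\in H'$ is uniquely of the form $q'+\zeta^Dq^{[D]}$, where $q'\in R[\zeta]$ has degree $<D$ and $q^{[D]}\in H'$. The map $q\mapsto q^{[D]}$ is $R$-linear. For $D>d$ this gives
$$
f=\sum_{j<D}f_j\zeta^j+\sum_{j\leq d}f_j\zeta^j\cdot\zeta^{D-j}q_j^{[D]}.
$$
If $\zeta$ is of the second kind, this has the required form. If it is of the first kind, then $q_j$ is a polynomial modulo $(I,\rho)H'$. So $q_j^{[D]}\in(I,\rho)H'$ for large $D$, and again we are done.
\end{proof}

For goodness we need a flatness statement. In the adically complete case, flatness results of this kind are proved in \cite{FGK}.

\begin{lem}\label{module}
Suppose that {\rm(N)} holds for a given $m$, and write $\eta=\xi_{m+1}$.
\begin{itemize}
\item[(i)] Let $M$ be an $A_m$-module and $x\in M\otimes_{A_m}A_{m+1}$, with image $\sum x_j\eta^j$ in $M[[\eta]]$. Then $x=\sum_{j\leq d}x_j\otimes q_j$ for some $d$ and some $q_j\in A_{m+1}$.
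\item[(ii)] $A_{m+1}$ is flat over $A_m[\eta]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $x=\sum_{i=1}^ru_i\otimes f^{(i)}$, and use induction on $r$. By (N), $f^{(r)}=\sum f^{(r)}_jq_j$, a finite sum. Then
$$
x-\sum_jx_j\otimes q_j=\sum_{i<r}u_i\otimes\Big(f^{(i)}-\sum_jf^{(i)}_jq_j\Big),
$$
and the coefficients of this element are linear combinations of the $x_j$.

(ii) By (i), the map $M\otimes A_{m+1}\to M[[\eta]]$ is injective for all $M$. So $A_{m+1}$ is flat over $A_m$. Hence multiplication by $\eta\otimes1-1\otimes\eta$ on $A_m[\eta]\otimes_{A_m}A_{m+1}$ is a flat resolution of $A_{m+1}$ over $A_m[\eta]$. We must show that this operator is injective on $M\otimes_{A_m}A_{m+1}$ for every $A_m[\eta]$-module $M$. If $x$ is in its kernel, then $\eta x_0=0$ and $\eta x_{j+1}=x_j$ in $M$. By (i), all the $x_j$ lie in the span of $x_0,\dots,x_d$ for some $d$, so they are all killed by $\eta^{d+1}$. Thus $x_j=\eta^{d+1}x_{j+d+1}=0$ for all $j$, and $x=0$.
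\end{proof}

\begin{prop}\label{good}
Condition {\rm(N)} implies that $H_{m,n}$ is faithfully flat over the localization of $A_{m+n}$ at $1+(I,\rho)$, and that $\cA$ is good.
\end{prop}

\begin{proof}
By Lemma \ref{module}(ii) and induction, $A_{m+n+k}$ is flat over $A_{m+n}[y_1,\dots,y_k]$. Let $E=A[\xi,\rho,y]/(G)$ be an \'etale neighbourhood of $(\rho)$. Then $E^{\rm an}=A_{m+n+k}/(G)$ is flat over $A_{m+n}[y]/(G)$, which is \'etale over $A_{m+n}$. So the colimit $H_{m,n}$ is flat over $A_{m+n}$. The two rings agree modulo $(I,\rho)$, and this ideal lies in the Jacobson radical of $H_{m,n}$ and of the localization. The first claim follows.

Suppose that $g(\xi,\rho,h_\Sigma)=0$. By Corollary \ref{inj}, $g(\xi,\rho,k_\Sigma)=0$ in $H_{m,n}$. The ring $C=H_{m+M,n+N}/(I_\Sigma)$ is henselian along $(I,\rho,\lambda)$. By the uniqueness in Lemma \ref{hensel}, the morphism $H_{m,n}\to C$ sends $k_\Sigma$ to $(\eta,\lambda)$. Hence $g$ vanishes in $C$, that is, $g\in I_\Sigma H_{m+M,n+N}$. By faithful flatness, $ug\in I_\Sigma$ for some $u\in1+(I,\rho,\lambda)$.
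\end{proof}

Let $\cL_\cA^h$ be $\cL_\cA$ with symbols for the functions which lift a simple root of the reduction of a polynomial in one variable \cite[Definition 3.2.10]{CL2}. Theorem \ref{main} and \cite[Theorem 3.6.2]{CL2} give the following.

\begin{cor}\label{qe}
If $\cA$ satisfies {\rm(N)}, then the theory of algebraically closed, non-trivially valued fields with analytic $\cA$-structure eliminates quantifiers in $\cL_{\cA^H}$ and in $\cL_\cA^h$. For henselian fields of characteristic zero, the elimination of valued field quantifiers relative to the sorts $RV_N$ and the description of definable functions by terms, \cite[Theorems 3.4.4 and 3.4.5]{CL2}, hold for $\cA$.
\end{cor}

\subsection{The case of a valuation ring}

\begin{thm}\label{val}
Let $A$ be a valuation ring, and suppose that the radical of $I$ is the maximal ideal $\fm$. Then every strictly convergent pre-Weierstrass system over $(A,I)$ is a strictly convergent Weierstrass system.
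\end{thm}

We first record how to find regular elements, for arbitrary $A$.

\begin{lem}\label{reg}
Let $\fm$ be a maximal ideal of $A$, let $m\geq1$, and let $\fb\not\subset\fm A_m$ be an ideal of $A_m$. Suppose that $\fm$ lies in the radical of $(\fb\cap A)+I$. After an automorphism $\xi_i\mapsto\xi_i+\xi_m^{e_i}$ $(i<m)$, the ideal $\fb$ contains a series regular in $\xi_m$.
\end{lem}

\begin{proof}
Since $I$ lies in the Jacobson radical, $A_m/\fm A_m=(A/\fm)[\xi]$. After a suitable automorphism, $\fb$ therefore contains some $P-v$, with $P$ a polynomial monic in $\xi_m$ and $v\in\fm A_m$. It then contains $P^k-v^k$, and $v^k\in\fb+IA_m$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{val}]
We prove (N) by induction on $m$, using an argument of the type found in \cite{DD} and \cite[Section 4.2]{CL1}. The case $m=0$ is (c). Let $m\geq1$ and $0\neq f=\sum f_j\eta^j\in A_{m+1}$, and let $\fb\subset A_m$ be generated by the $f_j$. By (c) we can divide $f$ by a coefficient of largest absolute value. So we may assume that $\fb\not\subset\fm A_m$, and then, by Lemma \ref{reg}, that $\fb$ contains a series $h$ regular in $\xi_m$, say of degree $d$.

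Write $f=qh+r$ by Weierstrass division. The coefficients $r_j=f_j-q_jh$ of $r$ with respect to $\eta$ lie in $\fb$. The remainder $r$ lies in the tensor product, over $A_{m-1}$, of $\bigoplus_{i<d}A_{m-1}\xi_m^i$ with the copy of $A_m$ in the variables $\xi_1,\dots,\xi_{m-1},\eta$. By the induction hypothesis and Lemma \ref{module}(i), $r$ lies in the ideal generated by the $r_j$. Hence $f\in\fb A_{m+1}$.
\end{proof}

\subsection{The noetherian case}

\begin{thm}\label{noeth}
A strictly convergent pre-Weierstrass system in which all the $A_m$ are noetherian is a strictly convergent Weierstrass system. If $A$ is noetherian of dimension at most one, then all the $A_m$ are noetherian.
\end{thm}

\begin{proof}
Let $f\in A_{m+1}$, and let $\fb\subset A_m$ be generated by the $f_j$. Since $A_{m+1}=A[\xi]+IA_{m+1}$, the series $f$ is congruent modulo $I^kA_{m+1}$ to a polynomial, and hence to one of its truncations in $\xi_{m+1}$. So $f\in\fb A_{m+1}+I^kA_{m+1}$ for all $k$. As $I$ lies in the Jacobson radical, Krull's intersection theorem gives (N).

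For the second claim we use induction on $m$. By Cohen's theorem it is enough to show that each prime $\fP$ of $A_m$ is finitely generated. Put $\fp=\fP\cap A$. If $I\subset\fp$, this holds because $\widetilde A[\xi]$ is noetherian. Otherwise $A/(\fp+I)$ is artinian. It is also connected, because the domain $A/\fp$ is henselian along $I$ by Lemma \ref{hensel}. So the radical $\fm$ of $\fp+I$ is maximal.

If $\fP\not\subset\fm A_m$, then by Lemma \ref{reg} we may assume that $\fP$ contains a regular series $h$. The ring $A_m/(h)$ is finite over $A_{m-1}$, so $\fP$ is finitely generated.

If $\fP\subset\fm A_m$, choose a valuation of $\Frac(A_m/\fP)$ centred at $\fm A_m$. By the Krull--Akizuki theorem, the residue field of its restriction to $\Frac(A/\fp)$ is algebraic over $A/\fm$. So the residues of the $\xi_i$ are algebraically independent over that residue field. With the notation of (c), it follows that $|f|=\max_{\mu\in J}|a_\mu|$ for all $f\in A_m$. Hence $\fP=\fp A_m$.
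\end{proof}

\subsection{The case of a Tate ring}
Let $A$ be $t$-adically complete, where $t$ is a non-zero-divisor. Let $I=tA$, and let $A_m$ be the $t$-adic completion of $A[\xi_1,\dots,\xi_m]$. Then (a), (b) and Weierstrass division hold by successive approximation. Condition (d) holds, for instance, if $A[1/t]$ has a continuous absolute value. Recall that $A[1/t]$ is \emph{strongly noetherian} if all the rings $A_m[1/t]$ are noetherian.

\begin{thm}\label{tate}
Assume {\rm(d)}. Then $\{A_m\}$ is a strictly convergent Weierstrass system if and only if $A[1/t]$ is strongly noetherian.
\end{thm}

\begin{proof}
Suppose that $A[1/t]$ is strongly noetherian, and let $f=\sum f_\mu\eta^\mu\in A_{m+k}$, with $f_\mu\in A_m$. The ideal of $A_m[1/t]$ generated by the $f_\mu$ is closed, and is generated by the $f_\nu$ with $\nu$ in a finite set. By the open mapping theorem (see \cite[Section 2]{Hu} for these facts), $f_\mu=\sum_\nu q_{\mu\nu}f_\nu$ with $q_{\mu\nu}\to0$. Almost all the $q_{\mu\nu}$ lie in $A_m$, so $f$ lies in the ideal of $A_{m+k}$ generated by the $f_\mu$. For $m=0$ this gives (c), by Lemma \ref{content}, and for $k=1$ it gives (N).

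Conversely, if $f_0,f_1,\ldots\in A_m$ generate a strictly increasing chain of ideals of $A_m[1/t]$, then $\sum t^jf_j\xi_{m+1}^j$ violates (N).
\end{proof}

For example, Corollary \ref{qe} applies over the rings attached to compact intervals in the construction of the Fargues--Fontaine curve, which are strongly noetherian by \cite{Ke}.

\section{A counterexample over $\ZZ_p[[t]]$}\label{Cex}

Fix a prime $p$, and let $A=\ZZ_p[[t]]$, $I=tA$, $T_m=\ZZ_p[\xi_1,\dots,\xi_m][[t]]$ and $T=\bigcup T_m$. The system $\{T_m\}$ is a Weierstrass system. We show that it has a subsystem for which the conclusions of Section 3.3 fail. By Theorem \ref{noeth}, this cannot happen over a noetherian ring of smaller dimension.

\begin{thmm}\label{cex}
There is a strictly convergent pre-Weierstrass system $\cA$ over $(A,I)$, with $A_m\subset T_m$, which has the following properties.
\begin{itemize}
\item[(i)] $\cA$ is not good.
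\item[(ii)] There is an extension $\Omega\subset L^*$ of algebraically closed, non-trivially valued fields with analytic $\cA$-structure which is not elementary. In $L^*$, the set $\{0,1,\dots,N\}$ is $\cL_\cA$-definable without parameters, for some nonstandard integer $N$.
\item[(iii)] $L^*$ does not have quantifier elimination in $\cL_{\cA^H}$ or in $\cL^h_\cA$. Moreover, the functions of $\cA$ are not all definable in any analytic structure on $L^*$ for a separated Weierstrass system.
\end{itemize}
\end{thmm}

The system will be generated by two series with algebraically independent coefficients. We study it by means of derivations of $\QQ_p$.

\begin{defnn}
A subring $\cB\subset T$ is \emph{full} if it contains $A$ and the variables, is stable under permutation of the variables, and satisfies:
\begin{itemize}
\item[(Q)] if $g,h\in\cB\cap T_m$ and $h$ is regular in $\xi_m$, then the Weierstrass quotient $Q_h(g)$ lies in $\cB$;
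\item[(D)] if $g\in T$ and $ag\in\cB$ for some nonzero $a\in A$, then $g\in\cB$.
\end{itemize}
\end{defnn}

\begin{lemm}
If $\cB$ is full, then the rings $A_m=\cB\cap T_m$ form a strictly convergent pre-Weierstrass system.
\end{lemm}

\begin{proof}
Condition (a) and Weierstrass division follow from (Q), and (d) is inherited from $\{T_m\}$. If $h$ is regular of degree $d$, then $q=Q_h(\xi_m^d)$ has reduction $1$, and $q^{-1}=Q_q(1)$. This gives (b).

For (c), let $0\neq g\in A_m$. Since $A$ is a two-dimensional regular local ring, the ideal generated by the coefficients of $g$ is $a\fb$, where $a\in A$ and $\fb$ contains some power $t^k$. Then $g'=g/a$ lies in $T_m$, and hence in $A_m$ by (D). Its coefficients generate $\fb$. Write $g'$ as the sum of a truncation and $t^kg''$ with $g''\in T_m$. By (D), $g''\in A_m$. So $g'\in\fb A_m$, and Lemma \ref{content} applies.
\end{proof}

Choose elements $c_{i\nu}$ $(i\in\NN,\ \nu\in\NN^2)$ and $e_j$ $(j\geq1)$ of $\ZZ_p$ which are algebraically independent over $\QQ$. In variables $\xi$ and $\eta=(\eta_1,\eta_2)$, put
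$$
f=(p-t\xi)\sum_{i,\nu}c_{i\nu}t^{i+|\nu|}\xi^i\eta^\nu,\qquad
F=\sum_{j\geq1}e_jt^j\big(p^{2j}\eta_2^{2j}-t^{2j}\eta_1^{2j}\big).
$$
Let $\cA$ be the system given by the smallest full subring containing $f$ and $F$.

We shall use a field with two absolute values. Take a cardinal $\kappa>2^{\aleph_0}$ with $\kappa^{\aleph_0}=\kappa$, and an algebraically closed field $k\supset\QQ_p$ of cardinality $\kappa$. The Hahn field $\Omega=k((t^{\QQ}))$ contains $A$, is algebraically closed, and is complete for the $t$-adic absolute value $|\cdot|_t$. The $(p,t)$-adic order defines a second absolute value $|\cdot|$ on $\Frac A$, with $|p|=|t|<1$. It extends to a complete algebraically closed field of cardinality $\kappa$. That field and $\Omega$ both have transcendence degree $\kappa$ over $\Frac A$, so we may identify them over $A$. \emph{As a valued field, $\Omega$ will always carry $|\cdot|$.} Evaluation of series gives it an analytic $\{T_m\}$-structure.

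Let $\Omega\langle\xi\rangle$ and $\Omega\langle\xi\rangle_t$ be the Tate algebras for $|\cdot|$ and $|\cdot|_t$, both viewed inside $\Omega[[\xi]]$. The $\Omega$-span $V_m$ of $T_m$ is a subring of each. A regular $h\in T_m$ is regular in both Tate algebras. The two operators $Q_h$ are $\Omega$-linear and extend the one on $T_m$, so they agree on $V_m$ and preserve it.

A derivation of $k$ acts on $\Omega$ coefficientwise. Any $\Omega$-linear combination $D$ of such derivations is bounded for $|\cdot|_t$. So it acts coefficientwise on $\Omega\langle\xi\rangle_t$, killing $t$ and the variables. If $q=Q_h(g)$, then applying $D^j$ to $g=qh+r$ gives
\begin{equation}\label{leib}
D^jq=Q_h\Big(D^jg-\sum_{i<j}\binom ji D^iq\cdot D^{j-i}h\Big).
\end{equation}

We first treat goodness. Let $\partial_j$ be a derivation of $k$ with $\partial_je_j=1$ which kills the other $e_l$ and all the $c_{i\nu}$. Let $\fa_j=(p^{2j},t^{2j})\subset A$.

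\begin{lemm}\label{uniform}
For each $g$ in $\cA$ there are a nonzero $a\in A$ and a finite set $W\subset T$ such that $a\,\partial_jg\in\Omega W+\fa_jT$ for all $j$. Here $\Omega W$ is the $\Omega$-span of $W$.
\end{lemm}

\begin{proof}
The elements of $T$ with this property form a ring, by the Leibniz rule. The ring is stable under permutations, and contains $A$ (take $W=\{1\}$), the variables, $f$ and $F$. It satisfies (Q), by \eqref{leib} for the first derivative and the linearity of $Q_h$. It satisfies (D), because $b\,\partial_jg=\partial_j(bg)-g\,\partial_jb$ for $b\in A$, where $\partial_jb\in\Omega$. So it is full, and contains $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}{\rm(i)}]
Let $\Sigma$ be the henselian system $\eta_1=p+\rho\eta_1$, $\eta_2=t+\rho\eta_2$. Its ideal is generated by $P_1=(1-\rho)\eta_1-p$ and $P_2=(1-\rho)\eta_2-t$. Put $\fb=(P_1,P_2)T$. In $T$, the series $F$ is divisible by $p\eta_2-t\eta_1=\eta_1P_2-\eta_2P_1$. So $F\in\fb$ and $F(h_\Sigma)=0$.

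Suppose that $uF=G_1P_1+G_2P_2$, with $G_1,G_2\in A_3$ and $u\in1+(t,\rho)A_3$. Then
$$
u\,\partial_jF=P_1\partial_jG_1+P_2\partial_jG_2-F\partial_ju.
$$
By Lemma \ref{uniform} there are a nonzero $a\in A$ and a finite set $W\subset\fb$ such that, for all $j$,
$$
au\,\partial_jF=w_j+v_j,\qquad w_j\in\Omega W,\quad v_j\in\fa_j\fb.
$$
Since $\partial_jF\in\fa_jT$, also $w_j\in\fa_jT$. We may take $W$ linearly independent over $\Omega$. Let $\Delta\in A$ be a nonzero maximal minor of its matrix of coefficients. By Cramer's rule, $\Delta w_j$ is a combination of the elements of $W$ with coefficients in $\fa_j$. After replacing $a$ by $\Delta a$, we therefore have
$$
au\,t^j\big(p^{2j}\eta_2^{2j}-t^{2j}\eta_1^{2j}\big)=p^{2j}\alpha_j+t^{2j}\beta_j,\qquad\alpha_j,\beta_j\in\fb.
$$
As $T/t^{2j}T$ has no $p$-torsion, it follows that $au\,t^j\eta_2^{2j}-\alpha_j\in t^{2j}T$.

Evaluate this at $(\rho,\eta_1,\eta_2)=(1-s,p/s,t/s)$, where $s\in\Omega$ and $|s|=|t|$, with any other variables set to $0$. There $\fb$ vanishes and $|\eta_2|=1$, so $|au|\leq|t|^j$ for all $j$. Thus the analytic function $u(1-s,p/s,t/s)$ on the annulus $|t|\leq|s|\leq1$ vanishes on the inner circle, and hence vanishes identically. But its value at $s=1$ lies in $1+tA$, a contradiction.
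\end{proof}

We now construct $L^*$. For $\nu\in\NN^2$, let $D_\nu$ be a derivation of $k$ with $D_\nu c_{i\nu}=p^{-i-1}$ for all $i$, which kills the other $c_{i\nu'}$ and all the $e_j$. In $\Omega\langle\xi,\eta\rangle_t$ we have
$$
D_\nu f=(p-t\xi)\sum_ip^{-i-1}t^i\xi^i\cdot t^{|\nu|}\eta^\nu=t^{|\nu|}\eta^\nu.
$$
So for any polynomial $\Phi=\sum\phi_\nu\eta^\nu$ over $\Omega$, the derivation $D_\Phi=\sum\phi_\nu t^{-|\nu|}D_\nu$ satisfies $D_\Phi f=\Phi$ and $D_\Phi F=0$. It depends linearly on $\Phi$.

Let $\Lambda$ be the directed set of pairs $\iota=(Z,n)$, with $Z\subset\Omega$ finite and $n\in\NN$. Put
$$
\Pi_\iota=\prod_{i=0}^n(\eta_1-i)\prod_{z\in Z}(\eta_2-z)^n.
$$
Choose a nonzero $\Psi_\iota\in\Omega[\eta_2]$ such that $D_\iota:=D_{\Pi_\iota\Psi_\iota}$ kills $Z$. This is possible, since it imposes only finitely many linear conditions on $\Psi_\iota$. Then $D_\iota\Pi_\iota=0$, so
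\begin{equation}\label{iter}
D_\iota^jf=\Pi_\iota\cdot D_\iota^{j-1}\Psi_\iota\qquad(j\geq1).
\end{equation}

\begin{lemm}\label{jets}
Let $g\in A_m$, $b\in(\Omega^\circ)^m$ and $r\geq1$. For all sufficiently large $\iota$, all the series $D_\iota^jg$ with $j\geq1$ lie in $V_m$ and vanish to order at least $r$ at $b$.
\end{lemm}

\begin{proof}
The elements of $T$ with this property, for all $b$ and $r$, form a ring which is stable under permutations. It contains the variables and $F$, and it contains $f$ by \eqref{iter}. Each $a\in A$ is killed by $D_\iota$ for large $\iota$, so the ring contains $A$ and satisfies (D). It remains to check (Q).

Let $g$ and $h$ have the property, and let $q=Q_h(g)$. For large $\iota$, \eqref{leib} and induction on $j$ show that all the $D_\iota^jq$ lie in $V_m$. Write $\xi=(\xi',\xi_m)$ and $b=(b',b_m)$. The ideal
$$
\fc=(\xi'-b')^r+\big((\xi_m-b_m)^rh\big)\subset\Omega\langle\xi\rangle
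$$
has finite codimension. So it contains every series that vanishes to high enough order at its finitely many zeros. For large $\iota$ it therefore contains $D_\iota^jg$ and $D_\iota^jh$ for all $j\geq1$, and \eqref{leib} gives $D_\iota^jq\in Q_h(\fc)$. Since $Q_h$ is linear over $\Omega\langle\xi'\rangle$, we have $Q_h(\fc)\subset(\xi'-b')^r+(\xi_m-b_m)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}{\rm(ii)} and {\rm(iii)}]
Let $L$ be the algebraically closed field of Puiseux series in $\varepsilon$ over $\Omega$. Give it the valuation ring $L^\circ$ of all $b+\delta$, where $b\in\Omega^\circ$ and $\delta$ has positive order in $\varepsilon$. For $g\in A_m$ and $\iota$ large, Lemma \ref{jets} allows us to define $g^\iota:(L^\circ)^m\to L^\circ$ by
$$
g^\iota(b+\delta)=\sum_{j\geq0}\ \sum_{\alpha\in\NN^m}\frac{\varepsilon^j\delta^\alpha}{j!\,\alpha!}\,
\frac{\partial^{|\alpha|}(D_\iota^jg)}{\partial\xi^\alpha}(b).
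$$
The sum converges $\varepsilon$-adically, and its constant term is $g(b)$. By the Leibniz rule, $g\mapsto g^\iota$ respects sums and products where it is defined. It fixes $t$, sends the variables to the coordinates, and respects inclusions and permutations of variables.

Let $L^*$ be the ultrapower of $L$ for an ultrafilter on $\Lambda$ containing all final segments. The families $(g^\iota)_\iota$ define an analytic $\cA$-structure on $L^*$. By Lemma \ref{jets}, $g^\iota(b)=g(b)$ for fixed $b\in(\Omega^\circ)^m$ and large $\iota$. So $\Omega$ is an $\cL_\cA$-substructure of $L^*$. Being henselian, it is also a substructure for $\cL_\cA^h$ and, by Theorem \ref{ext}, for $\cL_{\cA^H}$.

Consider the formula
$$
\chi(y):\qquad|y|\leq1\ \wedge\ \forall y'\,\big(|y'|\leq1\rightarrow f(p/t,y,y')=0\big).
$$
In $\Omega$ it defines $\Omega^\circ$, because $f$ is divisible by $p-t\xi$ in $T$. On the other hand, \eqref{iter} gives
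$$
f^\iota(p/t,y,y')=\Pi_\iota(y,y')\sum_{j\geq1}\frac{\varepsilon^j}{j!}\,(D_\iota^{j-1}\Psi_\iota)(y').
$$
Since $\Psi_\iota\neq0$, this vanishes for all $y'\in L^\circ$ exactly when $y\in\{0,1,\dots,n\}$. By {\L}o\'s's theorem, $\chi$ defines in $L^*$ the set $Y=\{0,1,\dots,N\}$, where $N$ is the class of the family $(Z,n)\mapsto n$. In particular $Y\cap\Omega=\NN\neq\Omega^\circ$. This proves (ii).

In an algebraically closed, non-trivially valued field with analytic structure for a separated Weierstrass system, every definable subset of the line is finite or has non-empty interior \cite[Theorems 4.5.15 and 5.5.3]{CL1}. The set $Y$ is infinite and has empty interior, which proves the second claim of (iii). Finally, a quantifier-free formula of $\cL_{\cA^H}$ or $\cL_\cA^h$ defining $Y$ in $L^*$ would define $\NN$ in $\Omega$. This is impossible, since $\Omega$ has an analytic structure for the Weierstrass system $\{T_m\}$.
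\end{proof}

\begin{remm}
By (ii), the theory of algebraically closed valued fields with analytic $\cA$-structure is not model complete. So no expansion by existentially definable functions can give it quantifier elimination. Two questions are not settled here. We have not shown that (N) is necessary for quantifier elimination itself, as opposed to being a Weierstrass system. We also do not know whether Theorem \ref{val} holds when the radical of $I$ is not maximal.
\end{remm}

\end{document}
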